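\documentclass[onecolumn]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Removal of closed timelike curves by $O(d,d)$ transformations in G\"{o}del-type and general backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sigma-model backgrounds with commuting isometries whose orbits are timelike. We prove that their closed timelike curves (CTCs) can be removed by an $O(d,d)$ transformation, with flat spectator circles allowed, if and only if there is a generalized Killing vector whose left and right parts are causal and nowhere zero. We solve this condition for the G\"{o}del-type metrics with flux. In the conformal G\"{o}del model, one number decides chronology, global hyperbolicity and the reality of long-string energies on the whole abelian moduli space.

\begin{description}
\item[PACS]: 11.25.Hf; 04.20.Gz
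\item[Keywords]: G\"{o}del-type metrics, marginal deformations, generalized geometry.
\end{description}
\end{abstract}

\section{Introduction}

General relativity admits smooth solutions with closed timelike curves (CTCs), and it is not known whether a quantum theory excludes them [1]. String theory allows a more definite question. A background with $d$ commuting isometries belongs to a family generated by $O(d,d,\mathbf{R})$, which contains T-dualities and exactly marginal deformations [2,3]. One can ask which members of the family are chronological, that is, free of CTCs, and whether any of them is.

Gusin [4] studied this question for the G\"{o}del-type metrics of [5], with zero $B$-field and the subgroup $O(2)\times O(2)$. For two values of the G\"{o}del parameter and one value of the first rotation angle, he found intervals of the second angle in which the timelike circles disappear. Conformal invariance was assumed there. He also suggested that generalized geometry might describe the causal structure.

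Several related results are known. Maoz and Sim\'{o}n [6] proved that T-duality along an everywhere spacelike circle neither creates nor removes CTCs. Abelian duals of G\"{o}del backgrounds, including duals along time, were computed in [7]. Isra\"{e}l [8] realized the G\"{o}del-type metrics in a conformal field theory (CFT). In a two-parameter family he found that CTCs and complex energies disappear together, and he reported that a singular ring then appears.

For null current deformations of $AdS_3\times S^1$, a relation between CTCs and complex energies was conjectured by Giveon [9] and established in a three-parameter family by Chakraborty, Giveon and Kutasov [10]. It was observed in [11,12] that the singularities of such families do not occur before the CTCs. Chronology and smoothness are similarly linked in null-gauged models [13]. Each of these works treats particular transformations or a particular family of backgrounds.

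Here we treat all transformations and all backgrounds of the form (2.2) below. Section 2 gives a criterion for chronology. Section 3 makes it $O(d,d)$ covariant and proves the main result, a necessary and sufficient condition for CTCs to be removable. Section 4 solves this condition for the G\"{o}del-type metrics, and in particular finds the exact range of angles for the problem of [4]. Section 5 treats the conformal model, and section 6 contains conclusions. Two technical steps are in the Appendix.

\section{G\"{o}del metrics and chronology with abelian isometries}

With $R=\sinh^2r$, the G\"{o}del-type metrics are
\begin{equation}
ds^2=L\left[-(d\tau+\mu R\,d\phi)^2+dr^2+R(1+R)\,d\phi^2\right].\tag{2.1}
\end{equation}
We take $\mu>1$. The $\phi$-circles are then timelike for $R>R_c=1/(\mu^2-1)$.

More generally, let $M=N\times(\mathbf{R}^d/\Lambda)$, where $N$ is connected and $\Lambda$ is a discrete subgroup, possibly zero. Let
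\begin{equation}
ds^2=h+G_{ij}(dy^i+A^i)(dy^j+A^j).\tag{2.2}
\end{equation}
The Riemannian metric $h$, the one-forms $A^i$ and the Lorentzian matrix $G$ are smooth fields on $N$. We call $T=p\cdot y+f(x)$ a \emph{clock} if $p\neq0$ is a constant covector annihilating $\Lambda$, the function $f$ on $N$ is locally Lipschitz, and
\begin{equation}
|dT|^2=G^{-1}(p,p)+|df-p\cdot A|_h^2\le0\quad\text{almost everywhere}.\tag{2.3}
\end{equation}

Suppose a clock exists. By continuity $G^{-1}(p,p)\le0$ everywhere, so $p$ fixes a time orientation. Wherever (2.3) holds, $dT$ is positive on future timelike vectors. Take a short future timelike arc in a chart. Its small translates are timelike. By Fubini's theorem, almost all of them meet the exceptional set of (2.3) only for a null set of parameter values, so $T$ does not decrease along them. By continuity, $T$ does not decrease along any future timelike curve. If there were a CTC, we could add to its velocity $\dot y$ a small constant $\delta$ with $p\cdot\delta<0$. This would give a future timelike curve ending at a smaller value of $T$ than it started with. Hence there is no CTC.

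For the converse, assume first that $M$ is time-oriented. Let $e(x)$ be a smooth future unit vector tangent to the orbits. A unit-speed path in $N$ has a future timelike lift given by
\begin{equation}
\dot y=2e-A(\dot x).\tag{2.4}
\end{equation}
Let $S(x,x')\subset\mathbf{R}^d$ be the set of displacements $\int\dot y$ of piecewise smooth future timelike curves whose projections run from $x$ to $x'$. It is nonempty by (2.4). It is open because $\dot y$ can be perturbed. Translation invariance gives
\begin{equation}
S(x,x')+S(x',x'')\subset S(x,x'').\tag{2.5}
\end{equation}

Suppose no CTC passes through a point over $x_0$. Then the open semigroup $S=S(x_0,x_0)+\Lambda$ does not contain $0$. Its convex hull does not contain $0$ either. Indeed, let $\sum c_is_i=0$ with $c_i>0$ and $s_i\in S$. Choose rationals $c_i'$ so close to $c_i$ that $s_i'=(c_i/c_i')s_i\in S$. Clearing denominators in $\sum c_i's_i'=0$ would give $0\in S$.

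By separation of convex sets, some covector $p$ is positive on $S$. Since $S+\Lambda=S$, it annihilates $\Lambda$. Define
\begin{equation}
D(x,x')=\inf_{s\in S(x,x')}p\cdot s,\qquad f(x)=-D(x_0,x).\tag{2.6}
\end{equation}
The infimum is finite, because adding fixed elements of $S(x_0,x)$ and $S(x',x_0)$ takes $s$ into $S$. From (2.5),
\begin{equation}
f(x)-f(x')\le D(x,x').\tag{2.7}
\end{equation}
By (2.4), the right side is locally at most a constant times the distance, so $f$ is locally Lipschitz. Inequality (2.7) also says that $p\cdot y+f$ does not decrease along future timelike curves. Its differential is therefore causal wherever it exists, which is (2.3).

If $M$ is not time-orientable, we apply this argument over the double cover of $N$ which orients the cones of $G$. A clock there would make $p$ causal on all of $N$ and would time-orient $M$. So the cover has CTCs through every point, and they project to $M$. We have obtained:

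\medskip\noindent\textbf{Result A.} \emph{The space-time (2.2) is chronological if and only if it has a clock. Otherwise a CTC passes through every point.}\medskip

For $A=0$ one can take $f=0$, and this is Carter's criterion [14]. For $d=1$, chronology has been characterized by Harris and by Herrera and Javaloyes [15], whose distance functions correspond to (2.6). The form (2.3) is the one suited to duality.

\section{Sigma-model and the transformations of causal structure}

We now add a $y$-independent two-form $B$ and dilaton $\Phi$. Let $E_{ij}=G_{ij}+B_{ij}$, and put $\hat A_{ja}=B_{aj}-A^i_aB_{ij}$, where $a$ is an index on $N$. For a constant momentum--winding vector $Z=(p,w)$ define
\begin{gather}
(Z_\pm)_i=p_i-B_{ij}w^j\pm G_{ij}w^j,\qquad
Z\cdot\mathcal{A}=p_iA^i+w^j\hat A_j,\notag\\
\eta(Z,Z')=p\cdot w'+p'\cdot w.\tag{3.1}
\end{gather}
At each point the map $Z\mapsto(Z_+,Z_-)$ is an isomorphism. The generalized metric $\mathcal{H}$ is given by
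\begin{equation}
G^{-1}(Z_\pm,Z'_\pm)=\mathcal{H}(Z,Z')\pm\eta(Z,Z').\tag{3.2}
\end{equation}
We write $Z_\pm^2$, $\mathcal{H}(Z)$ and $\eta(Z)$ for the corresponding quadratic forms.

An element $g=\left(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{smallmatrix}\right)$ of $O(d,d,\mathbf{R})$ preserves $\eta$. It acts on the background by the standard rules [2,3]:
\begin{gather}
\widetilde E=(\mathsf aE+\mathsf b)(\mathsf cE+\mathsf d)^{-1},\qquad
e^{-2\widetilde\Phi}=e^{-2\Phi}|\det(\mathsf cE+\mathsf d)|,\notag\\
\widetilde h=h,\qquad \widetilde{\mathcal{H}}(gZ)=\mathcal{H}(Z),\qquad
(gZ)\cdot\widetilde{\mathcal{A}}=Z\cdot\mathcal{A}.\tag{3.3}
\end{gather}
The new fields are singular where $\det(\mathsf cE+\mathsf d)=0$. We call this set the \emph{walls}, and the components of its complement in $N$ the \emph{chambers}. We disregard any $g$ without chambers, since it defines no space-time. In a chamber $(\mathsf cE+\mathsf d)^T\widetilde G(\mathsf cE+\mathsf d)=G$, so $\widetilde G$ is Lorentzian. We denote the period lattice of the new coordinates by $\widetilde\Lambda$.

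The vectors $Z=g^{-1}(\widetilde p,0)$ form a maximal $\eta$-null subspace $V$. For them,
\begin{equation}
\widetilde G^{-1}(\widetilde p,\widetilde p)=\mathcal{H}(Z)=Z_+^2=Z_-^2,\qquad
\widetilde p\cdot\widetilde A=Z\cdot\mathcal{A}.\tag{3.4}
\end{equation}
The clock condition for the new background is therefore
\begin{equation}
\mathcal{H}(Z)+|df-Z\cdot\mathcal{A}|_h^2\le0\quad\text{almost everywhere}.\tag{3.5}
\end{equation}

The walls are also determined by $V$. The vectors $Y$ with $Y_-=0$ are those of the form $(Ew,w)$, and the winding part of $gY$ is then $(\mathsf cE+\mathsf d)w$. So $x$ lies on a wall exactly when $V$ contains some $Y\ne0$ with $Y_-(x)=0$. In that case (3.2) gives
\begin{equation}
Y_+\neq0,\qquad Y_+^2=0,\qquad G^{-1}(Y_+,Z_+)=0\quad\text{for all }Z\in V.\tag{3.6}
\end{equation}
A covector orthogonal to a nonzero null covector is not timelike. Hence $\mathcal{H}\ge0$ on $V$ at a wall. Off the walls, $\mathcal{H}$ is nondegenerate on $V$ by (3.4), so neither $Z_+$ nor $Z_-$ vanishes for $0\ne Z\in V$. Together with Result A this gives:

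\medskip\noindent\textbf{Result B.} \emph{A chamber is chronological if and only if (3.5) has a locally Lipschitz solution on it for some $Z=g^{-1}(\widetilde p,0)$, with $\widetilde p\ne0$ annihilating $\widetilde\Lambda$. No wall meets a region in which $\mathcal{H}(Z)<0$ for some $Z\in V$.}\medskip

The second statement shows that, for singularities of wall type, the ordering seen in [11,12] holds in general.

We can now decide whether any transformation removes the CTCs. We allow $n\ge0$ spectator coordinates with flat Euclidean metric, such as a toroidal compactification provides. We call the CTCs \emph{removable} if some element of $O(d+n,d+n,\mathbf{R})$, with some $\widetilde\Lambda$, gives a background without walls and without CTCs.

To $Z$ and $f$ we associate two invariant one-forms on the original space-time,
\begin{equation}
\theta_\pm=\omega\pm w^\flat,\qquad \omega=p\cdot dy+df+\iota_wB,\tag{3.7}
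\end{equation}
where $w^\flat$ is the metric dual of $w^i\partial_i$. With $H=dB$ one has $d\omega=-\iota_wH$. Thus $(w,\omega)$ is a generalized Killing vector [16], and $\theta_\pm$ are its left and right parts. Evaluating them on $\partial_i$ and on $\partial_a-A_a^i\partial_i$ gives
\begin{equation}
|\theta_\pm|^2=Z_\pm^2+|df-Z\cdot\mathcal{A}|_h^2.\tag{3.8}
\end{equation}

Suppose the CTCs are removable. Result B supplies a null vector $\hat Z=(Z,q)$, where $q$ is the spectator part, and a function $f$ satisfying (3.5) on $N$. By (3.4),
\begin{equation}
\mathcal{H}(\hat Z)=Z_\pm^2+|q_\pm|^2\tag{3.9}
\end{equation}
for both signs. Hence $|\theta_\pm|^2\le0$. Also $\mathcal{H}(\hat Z)\le0$ everywhere, by continuity. If $Z_+$ vanished at some point, (3.9) would force $q_+=0$. Then $\hat Z_+$ would vanish there, which is impossible off the walls. The same holds for $Z_-$.

Conversely, suppose that $|\theta_\pm|^2\le0$ almost everywhere and that $Z_\pm$ vanish nowhere. Put $\kappa=p\cdot w$. Give one spectator the momentum $\sqrt{|\kappa|}$ and the winding $-\mathrm{sgn}(\kappa)\sqrt{|\kappa|}$, and give the other spectators zero. The resulting vector $\hat Z$ is null, and
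\begin{equation}
\mathcal{H}(\hat Z)=\mathcal{H}(Z)+|\eta(Z)|=\max(Z_+^2,Z_-^2).\tag{3.10}
\end{equation}
By (3.8), $\hat Z$ satisfies (3.5). By Witt's theorem there is a $g$ with $g\hat Z=(dt,0)$, where $t$ is the first new coordinate. We leave $t$ noncompact and may make all the other new coordinates periodic. Then $t+f$ is a clock in every chamber.

It remains to avoid walls. If $Z_\pm$ are timelike everywhere, there are none by Result B, and $n=1$ is enough. If they are null somewhere, the Appendix shows that $g$ can be chosen without walls as soon as $d+n>\dim N+2$.

Finally, let $h$ be complete, let $f$ be smooth, and suppose that for some $\epsilon>0$
\begin{equation}
\sqrt{-Z_\pm^2}\ \ge\ |df-Z\cdot\mathcal{A}|_h+\epsilon.\tag{3.11}
\end{equation}
Take a future causal vector of the new metric, with base part $v$ and fibre part $\xi=\dot{\widetilde y}+\widetilde A(v)$. The reverse Cauchy--Schwarz inequality gives $\xi^t\ge\sqrt{-\mathcal{H}(\hat Z)}\,|v|_h$. So $d(t+f)\ge\epsilon|v|_h$ on this vector. With the other coordinates periodic, this implies global hyperbolicity (see the Appendix). We have proved the main result:

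\medskip\noindent\textbf{Result C.} \emph{The CTCs of a background (2.2) are removable if and only if there are a constant $Z$ and a locally Lipschitz $f$ such that $Z_\pm$ vanish nowhere and both $\theta_\pm$ are causal almost everywhere. If $Z_\pm$ are also timelike, one spectator circle suffices. If moreover $h$ is complete, $f$ is smooth and (3.11) holds, the new space-time is globally hyperbolic.}\medskip

The condition involves only the original background. For $w=0$ it asks for a clock on the cover $N\times\mathbf{R}^d$. For $\omega=0$ it asks for a causal Killing vector with $\iota_wH=0$.

There is a useful consequence for CFT. Let $N$ be simply connected, and let $k_\pm$ be nonzero constant combinations of the $\partial_i$ which are causal everywhere. Suppose they generate a left-moving and a right-moving current, that is, $dk_\pm^\flat=\mp\iota_{k_\pm}H$. Put $w=k_++k_-$ and $\omega=k_+^\flat-k_-^\flat$. Then $\omega-\iota_wB$ is closed and invariant, so it has the form $p\cdot dy+df$, and $\theta_\pm=\pm2k_\pm^\flat$. Thus two such currents always make the CTCs removable.

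\section{Sigma-model in the G\"{o}del type backgrounds with flux}

We supplement (2.1) with
\begin{equation}
B=L\nu R\,d\tau\wedge d\phi,\qquad\nu\ge0.\tag{4.1}
\end{equation}
The background of [4] is the case $\nu=0$. As in [4], we do not impose the beta-function equations in this section. We use the isometries $\partial_\tau,\partial_\phi$, so $N=\{r>0\}$ and $\mathcal{A}=0$, and we may take $f=0$. We set $L=1$; in the conditions below $L$ is restored by $w\to Lw$. Then
\begin{align}
\mathcal{H}(Z)={}&-(p_\tau-\nu Rw^\phi)^2-(w^\tau+\mu Rw^\phi)^2+R(1+R)(w^\phi)^2\notag\\
&+\frac{\left(p_\phi+\nu Rw^\tau-\mu Rp_\tau+\mu\nu R^2w^\phi\right)^2}{R(1+R)}.\tag{4.2}
\end{align}
Since $\det(\mathsf cE+\mathsf d)$ is a polynomial in $R$, there are finitely many walls.

First let $\nu\le1$ and $n=0$, with $\widetilde\phi$ periodic and $\widetilde\tau$ noncompact. Up to scale, the only candidate in Result B is $Z=g^{-1}(d\widetilde\tau,0)$, that is,
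\begin{equation}
p=(\mathsf d_{11},\mathsf d_{12}),\qquad w=(\mathsf c_{11},\mathsf c_{12}).\tag{4.3}
\end{equation}
All chambers are chronological exactly when $\mathcal{H}(Z)\le0$ for all $R>0$. The limit $R\to0$ forces $p_\phi=0$. Then $\eta(Z)=0$ gives $p_\tau w^\tau=0$. With $U_\mu=1+(1-\mu^2)R$, the two cases are
\begin{align}
p_\tau=0:&\quad(1+R)\mathcal{H}=U_\nu\left[R(1+R)(w^\phi)^2-(w^\tau+\mu Rw^\phi)^2\right],\tag{4.4}\\
w^\tau=0:&\quad(1+R)\mathcal{H}=U_\mu\left[R(1+R)(w^\phi)^2-(p_\tau-\nu Rw^\phi)^2\right].\tag{4.5}
\end{align}

In (4.4) we have $U_\nu>0$, so $w^\phi=0$ is allowed. For $w^\phi=1$ we need $|w^\tau+\mu R|\ge\sqrt{R(1+R)}$. The expression $w^\tau+\mu R$ then cannot vanish for $R>0$, so it is positive. Now
\begin{equation}
\sigma\equiv\max_{R>0}\left(\sqrt{R(1+R)}-\mu R\right)=\tfrac12\left(\mu-\sqrt{\mu^2-1}\right).\tag{4.6}
\end{equation}
The solutions are therefore
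\begin{equation}
p=0,\quad\text{with}\quad w^\phi=0\ \text{ or }\ w^\tau/w^\phi\ge\sigma.\tag{4.7}
\end{equation}
Except at the endpoint $w^\tau/w^\phi=\sigma$, they have $\mathcal{H}<0$ and hence no walls.

In (4.5) the factor $U_\mu$ changes sign at $R_c$, so the bracket must vanish there. Since $R_c(1+R_c)=\mu^2R_c^2$, this means
\begin{equation}
p_\phi=w^\tau=0,\qquad p_\tau=(\nu\pm\mu)R_c\,w^\phi.\tag{4.8}
\end{equation}
These are indeed solutions, because the bracket is convex in $R$ and negative at $R=0$. For them, one of $Z_\pm$ vanishes at $R_c$, so there is always a wall at $R_c$.

The transformations of [4] depend on angles $\alpha,\beta$ and have
\begin{equation}
p=\cos\beta\,(\cos\alpha,\sin\alpha),\qquad w=\sin\beta\,(-\sin\alpha,\cos\alpha).\tag{4.9}
\end{equation}
For $\cos\beta=0$ there are no walls, since $\mathsf d=0$ and $\det E\neq0$. Thus these transformations remove the CTCs if and only if
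\begin{equation}
\cos\beta=0,\qquad \frac{\pi}{2}\le\alpha\le\pi-\arctan\sigma\pmod\pi.\tag{4.10}
\end{equation}
For $\mu=\sqrt2$ and $\mu=3/2$ the upper endpoints are about $2.94$ and $2.95$. The intervals given in [4] end at $1.8$ and $1.67$. The value $\beta=\pi/2$, chosen there for convenience, turns out to be necessary. By (3.3), all the backgrounds (4.10) have a divergent dilaton on the axis.

Next let $\nu>1$. The proof of Result C, applied to the outermost chamber, shows that this chamber can be chronological only if
\begin{equation}
\mathcal{H}(Z)+|\eta(Z)|\le0\quad\text{for all large }R\tag{4.11}
\end{equation}
for some $Z$ with $Z_\pm\ne0$. At large $R$ the coefficient of $R^2$ in (4.2) is $(\mu^2-1)(\nu^2-1)(w^\phi)^2$, so $w^\phi=0$. The limit $R\to\infty$ then gives
\begin{equation}
(\mu p_\tau-\nu w^\tau)^2\le(|p_\tau|-|w^\tau|)^2.\tag{4.12}
\end{equation}
Without spectators $Z$ is null, so $p_\tau w^\tau=0$, and (4.12) forces $p_\tau=w^\tau=0$. Then (4.11) forces $p_\phi=0$, and there is no solution. With any number of spectators but $\nu=\mu$, (4.12) forces $p_\tau=w^\tau$, and (4.11) again gives $p_\phi=0$. For this vector $Z_+\equiv0$, so there is again no solution.

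Finally, let $\nu\ne\mu$ be arbitrary and add one spectator $y$. We use only $\partial_\tau$ and $\partial_y$, so $N$ is the whole hyperbolic plane, including the axis. Now $G=\mathrm{diag}(-1,1)$ and $Z\cdot\mathcal{A}=(\mu p_\tau-\nu w^\tau)R\,d\phi$. In the order $(p_\tau,p_y;w^\tau,w^y)$, take
\begin{equation}
Z_1=\frac{(\nu,\sqrt{\mu\nu};\,\mu,-\sqrt{\mu\nu})}{\mu-\nu},\qquad
Z_2=\frac{(\sqrt{\mu\nu},\nu;\,\sqrt{\mu\nu},-\mu)}{\mu-\nu}.\tag{4.13}
\end{equation}
These vectors span a null plane, and
\[
\mathcal{H}(Z_i,Z_j)=\mathrm{diag}(-1,1),\qquad Z_1\cdot\mathcal{A}=0,\qquad Z_2\cdot\mathcal{A}=\sqrt{\mu\nu}\,R\,d\phi.
\]
Choose $g$ mapping them to $(dt,0)$ and $(dy,0)$. By (3.4) the new metric is
\begin{equation}
d\widetilde s^2=-dt^2+dr^2+R(1+R)\,d\phi^2+\left(dy+\sqrt{\mu\nu}\,R\,d\phi\right)^2.\tag{4.14}
\end{equation}
This is the product of a time line with a complete smooth Riemannian manifold. The dilaton changes by a constant. In summary:

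\medskip\noindent\textbf{Result D.} \emph{The CTCs of (2.1), (4.1) are removable by $O(2,2)$ if and only if $\nu\le1$. In that case, with $\widetilde\phi$ periodic, (4.7) and (4.8) list all transformations that leave no CTC in any chamber. For every $\nu\ne\mu$, an element of $O(3,3)$ gives the smooth globally hyperbolic space-time (4.14). For $\nu=\mu$, no element of any $O(2+n,2+n)$ removes the CTCs.}

\section{G\"{o}del metrics and marginal deformations in conformal field theory}

The conformal G\"{o}del model of [8], in its Kaluza--Klein form, is a marginal deformation of $SL(2,\mathbf{R})_k\times U(1)$. We consider all deformations of $SL(2,\mathbf{R})_k\times U(1)^n$ by left--right bilinears in $J^3$, $\bar J^3$ and the torus currents. They form a moduli space of dimension $(n+1)^2$. After scaling out $k$, the undeformed fields are
\begin{equation}
ds^2=-(1+R)dt^2+dr^2+R\,d\phi^2+dy\cdot dy,\qquad B=R\,dt\wedge d\phi,\tag{5.1}
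\end{equation}
with $\phi$ and $y$ periodic. Put
\begin{equation}
u_1=p_\phi,\quad u_2=p_t+w^\phi,\quad v_1=p_t,\quad v_2=p_\phi-w^t,\tag{5.2}
\end{equation}
and $\zeta=(v_1,v_2,p_y,w^y)$. Substitution in (3.1) and (3.2) gives
\begin{gather}
\eta(Z)=2(u_1u_2-v_1v_2+p_y\cdot w^y),\notag\\
\mathcal{H}(Z)=u_1^2\coth^2r+u_2^2\tanh^2r+\mathcal{H}_0(\zeta),\tag{5.3}\\
\mathcal{H}_0(\zeta)=-v_1^2-v_2^2+|p_y|^2+|w^y|^2.\notag
\end{gather}

We use the standard description of abelian current deformations [17,8]. An element $g\in O(n+1,n+1)$ acts on the current charges $\zeta$ and leaves the coset charges $u_1,u_2$ and the oscillator levels fixed. Thus $\mathcal{H}_0$ is replaced by $\mathcal{H}_g=\mathcal{H}_0\circ g^{-1}$, both in the conformal weights and, to leading order in $1/k$, in the background. The case $n=0$ is the $J^3\bar J^3$ deformation; see e.g.\ [18]. The deformed inverse metric is
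\begin{equation}
p_r^2+p_\phi^2\coth^2r+p_t^2\tanh^2r+\mathcal{H}_g(p_t,p_\phi,p_y,0).\tag{5.4}
\end{equation}
In particular,
\begin{equation}
|dt|^2=-\Delta-\frac{1}{\cosh^2r},\qquad\Delta\equiv-1-\mathcal{H}_g(1,0,0,0).\tag{5.5}
\end{equation}
By Result B, for $\Delta<0$ the outermost chamber has CTCs through every point. For $\Delta\ge0$ the gradient of $t$ is timelike, and there are no walls at $r>0$.

For $\Delta\ge0$ the axis is also regular. The first two terms of (5.4) form the inverse of the smooth metric $dr^2+\tanh^2r\,d\phi^2$. The other terms are smooth tensors, which on the axis reduce to $\mathcal{H}_g(p_t,0,p_y,0)$. This is the inverse metric of a transform of flat $\mathbf{R}^{1,n}$, and it is negative on $dt$. By Result B it is nondegenerate. So the metric is smooth. The dilaton is smooth because $e^{-2\Phi}$ times the volume form is invariant. The terms of $\widetilde{\mathcal{H}}$ which mix $p$ and $w$ give the endomorphism $\widetilde G^{-1}\widetilde B$. It is a constant combination of $\tanh^2r\,\partial_t\otimes d\phi$ and products of $\partial_t,\partial_\phi,\partial_y$ with $dt,dy$. Hence $\widetilde B$ is smooth too.

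If $\Delta>0$, the covectors $dt\pm\sqrt\Delta\,dr$ are timelike. So $dt\ge\sqrt\Delta\,|dr|$ along future causal curves, and the space-time is globally hyperbolic by the Appendix. If $\Delta=0$, adding $\pm\partial_r$ to the unit normal of the $t$-slices gives null curves with $dt=|dr|/\cosh r$. They go from $r=1$ to any larger radius and back in a time less than $\pi$. For the compact set $K=\{r=1,\ 0\le t\le\pi\}$, the set $J^+(K)\cap J^-(K)$ is then not compact, so global hyperbolicity fails.

We turn to the spectrum of the bosonic string. Long strings lie in the spectrally flowed continuous representations with $j=\frac12+is$ [19]. Consider a state with energy $\mathcal{E}$, angular momentum $\mathcal{J}$ and flow number $\ell$. It has $p_t=\mathcal{E}/\sqrt k$, $p_\phi=\mathcal{J}/\sqrt k$, $w^\phi=-\sqrt k\,\ell$ and $w^t=0$. With the weights of [19], the deformed condition $L_0+\bar L_0=2$ reads
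\begin{equation}
Q(Z)+m^2=0,\quad Q=u_1^2+u_2^2+\mathcal{H}_g(\zeta),\quad
m^2=\frac{1+4s^2}{k-2}+2(\mathcal{N}-2).\tag{5.6}
\end{equation}
Here $\mathcal{N}$ is the sum of the oscillator levels and the remaining internal weights. Level matching involves neither $s$ nor $\mathcal{E}$.

Let $Z_0=(dt,0)$. Then $Q(Z_0)=-\Delta$, so the coefficient of $p_t^2$ in (5.6) is $-\Delta$. If $\Delta<0$, the roots are complex for large $s$ in every sector. If $\Delta=0$, the equation has real coefficients and is at most linear.

If $\Delta>0$, write $Z=(p_t-c)Z_0+Z'$, with $c$ real, $Z'$ independent of $p_t$, and $Q(Z_0,Z')=0$. We also have $\eta(Z_0,Z')=w^t=0$. By (5.3), each of the forms $Q\pm\eta$ has exactly one negative square. Both are negative on $Z_0$, and $Z'$ is orthogonal to $Z_0$ for both. Hence both are nonnegative on $Z'$, and so is $Q$. The equation becomes
\begin{equation}
\Delta\,(p_t-c)^2=Q(Z')+m^2,\tag{5.7}
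\end{equation}
and its roots are real whenever $m^2\ge0$. This condition holds at all non-tachyonic levels $\mathcal{N}\ge2$. We have obtained:

\medskip\noindent\textbf{Result E.} \emph{On the whole moduli space there are three cases.}
\begin{itemize}
\item \emph{For $\Delta>0$ the background is smooth and globally hyperbolic, and long strings with $m^2\ge0$ have real energies.}
\item \emph{For $\Delta=0$ it is smooth and stably causal but not globally hyperbolic, and the mass-shell equation is at most linear in the energy.}
\item \emph{For $\Delta<0$ it has CTCs, and every long-string sector has complex energies.}
\end{itemize}

To locate the G\"{o}del model, take $n=1$. Let $g^{-1}$ be the map $(v_1,v_2)\to(\lambda v_1,v_2/\lambda)$, $\lambda>0$, followed by a rotation through $\chi$ in the plane $(v_1+v_2,\,p_y-w^y)$. Then
\begin{equation}
\mathcal{H}_g(p_t,p_\phi,p_y,0)=\left[p_y\cos\chi-\left(\lambda p_t+\frac{p_\phi}{\lambda}\right)\sin\chi\right]^2-\lambda^2p_t^2-\frac{p_\phi^2}{\lambda^2},\tag{5.8}
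\end{equation}
and inverting (5.4) gives
\begin{equation}
d\widetilde s^2=dr^2+\frac{\tanh^2r\,(\lambda\,d\phi+\tan\chi\,dy)^2-(dt+\lambda\tan\chi\,dy)^2}{\lambda^2-\tanh^2r}+\frac{dy^2}{\cos^2\chi}.\tag{5.9}
\end{equation}
Kaluza--Klein reduction along $y$ amounts to setting $p_y=0$. For $\lambda=1$ it gives the inverse metric
\[
p_r^2+\frac{p_\phi^2}{R}-\frac{p_t^2}{1+R}+\sin^2\chi\,(p_t+p_\phi)^2.
\]
This is the inverse of (2.1) with $\mu=1/\cos\chi$, $\tau=\mu t$ and angular coordinate $t-\phi$. For general $\lambda$ we find
\begin{equation}
\Delta=\frac{\lambda^2}{\mu^2}-1.\tag{5.10}
\end{equation}
Thus, for every $\mu>1$, the exactly marginal line $\lambda\ge1$ leads from the G\"{o}del model to smooth globally hyperbolic backgrounds, which are reached for $\lambda>\mu$.

The threshold $\lambda=\mu$ is the one found by Isra\"{e}l [8]. We differ from that paper about the singular ring: in (5.9) it exists only for $\lambda<1$, on the side with CTCs. The denominator in eq.\ (5.1) of [8] agrees with ours if the parameter there is $\lambda$, while eq.\ (5.6) of [8] agrees with ours if it is $1/\lambda$. This appears to be the origin of the difference.

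\section{Conclusions}

We have shown that, for backgrounds of the form (2.2), CTCs can be removed by duality transformations exactly when there is a generalized Killing vector with causal, nonvanishing left and right parts. This gives a precise form to the suggestion of [4] that generalized geometry describes the causal structure.

The G\"{o}del-type metrics with flux realize three possibilities. Their CTCs may be removable in three dimensions, removable only with a spectator circle, or not removable at all. In the conformal model every chronological background in the abelian moduli space is smooth, and the relation between CTCs and complex long-string energies holds throughout that space.

The geometric statements concern the metric given by the leading-order rules (3.3), and they assume that the isometry orbits are timelike. Transformations which act on time generally change the theory. Our results therefore locate the chronological backgrounds, but they do not show that a background with CTCs evolves into one of them.

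\section{Appendix}

We first complete the proof of Result C by choosing $g$ without walls. The vector $\hat Z$ is null, and $\hat Z_\pm$ are causal and nowhere zero. Define $Y(x)$ by $Y_+=\hat Z_+(x)$ and $Y_-=0$ at the point $x$. It depends smoothly on $x$ and is never a multiple of $\hat Z$.

Suppose that a maximal null subspace $V\ni\hat Z$ has a wall at $x$. A nonzero causal covector orthogonal to a nonzero null one is proportional to it. So (3.6) shows that $Y(x)\in V$.

Choose a null $\hat Z'$ with $\eta(\hat Z,\hat Z')=1$, and put $l=d+n-1$. Identify the orthogonal complement of these two vectors with $\mathbf{R}^l\oplus\mathbf{R}^l$, carrying the form $|\xi_1|^2-|\xi_2|^2$. Each $O\in O(l)$ gives a maximal null subspace
\begin{equation}
V_O=\mathbf{R}\hat Z\oplus\{(\xi,O\xi):\xi\in\mathbf{R}^l\}.\tag{A.1}
\end{equation}
Let $\xi_1(x),\xi_2(x)$ be the components of $Y(x)$ in the complement. If $Y(x)\in V_O$, both are nonzero and
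\begin{equation}
O\,\frac{\xi_1(x)}{|\xi_1(x)|}=\frac{\xi_2(x)}{|\xi_2(x)|}.\tag{A.2}
\end{equation}
The group $O(l)$ acts transitively on the unit sphere. Hence the pairs $(x,O)$ satisfying (A.2) form a submanifold of codimension $l-1$ in $N\times O(l)$. If $l-1>\dim N$, its projection to $O(l)$ has measure zero. Choose $O$ outside this projection. By Witt's theorem, some $g$ maps $V_O$ to the momentum subspace and $\hat Z$ to $(dt,0)$. This $g$ has no walls.

We also used the following test for global hyperbolicity. Let $M$ be the product of $\mathbf{R}_t$, a manifold $N$ and a torus. Let $T=t+f$ be smooth with timelike gradient. Suppose that every causal curve on which $T$ is bounded projects into a compact subset of $N$. This follows from $dT\ge\epsilon|v|_h$ with $h$ complete in section 3, and from $dt\ge\sqrt\Delta\,|dr|$ in section 5, where $N$ is the $(r,\phi)$ plane.

On such a curve $f$ is bounded, so $t$ is bounded and the curve stays in a compact subset of $M$. But $M$ is stably causal, so no future- or past-inextendible causal curve is confined to a compact set [20]. Therefore $T$ takes every real value exactly once on each inextendible causal curve, and its level sets are Cauchy surfaces.

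\section{References}

[1] S. W. Hawking, \textit{Chronology protection conjecture}, Phys. Rev. D46 (1992) 603.

[2] A. Giveon, M. Porrati and E. Rabinovici, \textit{Target space duality in string theory}, Phys. Rept. 244 (1994) 77 [hep-th/9401139].

[3] J. Maharana and J. H. Schwarz, \textit{Noncompact symmetries in string theory}, Nucl. Phys. B390 (1993) 3 [hep-th/9207016].

[4] P. Gusin, \textit{Causal transformation of G\"{o}del-type space-times in conformal field theory}, arXiv:1009.4784.

[5] M. Rooman and P. Spindel, \textit{G\"{o}del metric as a squashed anti-de Sitter geometry}, Class. Quant. Grav. 15 (1998) 3241 [gr-qc/9804027].

[6] L. Maoz and J. Sim\'{o}n, \textit{Killing spectroscopy of closed timelike curves}, hep-th/0310255.

[7] A. Eghbali, R. Naderi and A. Rezaei-Aghdam, \textit{T-dualization of G\"{o}del string cosmologies via Poisson-Lie T-duality approach}, arXiv:2002.00675.

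[8] D. Isra\"{e}l, \textit{Quantization of heterotic strings in a G\"{o}del/Anti de Sitter spacetime and chronology protection}, JHEP 0401 (2004) 042 [hep-th/0310158].

[9] A. Giveon, \textit{Comments on $T\bar T$, $J\bar T$ and string theory}, arXiv:1903.06883.

[10] S. Chakraborty, A. Giveon and D. Kutasov, \textit{$T\bar T$, $J\bar T$, $T\bar J$ and string theory}, J. Phys. A52 (2019) 384003 [arXiv:1905.00051].

[11] S. Chakraborty, A. Giveon and D. Kutasov, \textit{Strings in irrelevant deformations of $AdS_3/CFT_2$}, arXiv:2009.03929.

[12] L. Apolo and W. Song, \textit{TsT, black holes, and $T\bar T+J\bar T+T\bar J$}, arXiv:2111.02243.

[13] D. Bufalini, S. Iguri, N. Kovensky and D. Turton, \textit{Black hole microstates from the worldsheet}, arXiv:2105.02255.

[14] B. Carter, \textit{Global structure of the Kerr family of gravitational fields}, Phys. Rev. 174 (1968) 1559.

[15] S. G. Harris, \textit{Static- and stationary-complete spacetimes: algebraic and causal structures}, arXiv:1412.7742; J. Herrera and M. A. Javaloyes, \textit{Stationary-complete spacetimes with non-standard splittings and pre-Randers metrics}, arXiv:1804.08592.

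[16] M. Gra\~{n}a, R. Minasian, M. Petrini and D. Waldram, \textit{T-duality, generalized geometry and non-geometric backgrounds}, JHEP 0904 (2009) 075 [arXiv:0807.4527].

[17] S. F. Hassan and A. Sen, \textit{Marginal deformations of WZNW and coset models from $O(d,d)$ transformation}, hep-th/9210121; S. F\"{o}rste and D. Roggenkamp, \textit{Current-current deformations of conformal field theories, and WZW models}, hep-th/0304234.

[18] S. Chakraborty, A. Giveon and A. Hashimoto, \textit{Thermal partition function of $J_3\bar J_3$ deformed $AdS_3$}, arXiv:2403.03979.

[19] J. Maldacena and H. Ooguri, \textit{Strings in $AdS_3$ and the $SL(2,R)$ WZW model. Part 1: The spectrum}, hep-th/0001053.

[20] E. Minguzzi and M. S\'{a}nchez, \textit{The causal hierarchy of spacetimes}, gr-qc/0609119.

\end{document}
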